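# Large time behavior of the regularized Navier–Stokes equations with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare, as $t\to\infty$, solutions of the three-dimensional Navier–Stokes system with solutions of Leray's mollified system and of Lions' hyperviscous system. Cannone and Karch showed that the difference is asymptotically negligible for small data in $L^{3,\infty}$, assumed homogeneous in the mollified case. We prove this for all weak solutions whose data are small at low frequencies only, and we find the exact rate of convergence. We also show that the remaining smallness condition cannot be dropped: for a certain smooth datum in $L^{3,\infty}$, with no force, the regularized solution is not asymptotic to any suitable weak solution of the Navier–Stokes system.

*2020 Mathematics Subject Classification:* 35Q30, 76D05, 35B40.

*Key words and phrases:* Navier–Stokes system; Leray regularization; hyperviscosity; Marcinkiewicz spaces; large time asymptotics.

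## 1. Introduction

Leray [16] obtained weak solutions of the Cauchy problem
$$u_t-\Delta u+(u\cdot\nabla)u+\nabla p=F,\qquad \nabla\cdot u=0,\qquad u(0)=u_0$$
in $\mathbb R^3$ as limits of smooth solutions of a system in which the transporting velocity is mollified. J.-L. Lions [17] proposed instead to add the dissipation $(-\Delta)^{\ell/2}$, which gives global regularity when $\ell\ge5/2$.

Cannone and Karch [6] kept the regularization fixed and let time tend to infinity. They showed that small solutions in the Marcinkiewicz space $L^{3,\infty}$ forget the regularization. For the mollified system they assumed, in addition, that the Navier–Stokes solution is self-similar. No rate was given.

Our purpose is to determine how fast the regularization is forgotten, and whether it is forgotten by large solutions. We prove convergence, with the optimal rate, for data of any size whose low frequencies are small. We then show that a general large solution may remember the regularization at arbitrarily large times.

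**Notations.** The norms of $L^p(\mathbb R^3)$ and $L^{p,\infty}(\mathbb R^3)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,\infty}$. We write $S(t)=e^{t\Delta}$ and $\Lambda=(-\Delta)^{1/2}$. The Leray projection is $\mathbb P$, and $L^2_\sigma=\mathbb PL^2$. For a matrix field $f$ we put $(\nabla\cdot f)_j=\sum_i\partial_if_{ij}$ and $\langle f,\nabla\phi\rangle=\int\sum f_{ij}\partial_i\phi_j$. All initial data are divergence free.

## 2. Results and comments

We take $F=\nabla\cdot V$ and write the three systems in the common form
$$v_t+Av+\mathbb P\nabla\cdot(Jv\otimes v)=\mathbb P\nabla\cdot V,\qquad v(0)=u_0. \tag{2.1}$$

- **(NS)** $A=-\Delta$ and $J=I$.
- **(M)** $A=-\Delta$ and $Jv=\omega*v$, where $0\le\omega\in C_c^\infty$ and $\int\omega=1$. We put $m=\int x\,\omega(x)\,dx$.
- **(H)** $A=-\Delta+\Lambda^\ell$ with $\ell>2$, and $J=I$.

Let $E(t)=e^{-tA}$, $u_0\in L^{3,\infty}$ and $g(t)=E(t)u_0$. We call $v=g+y$ a *weak solution* of (2.1) if:

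- $y$ is weakly continuous from $[0,\infty)$ to $L^2_\sigma$, $y(0)=0$, and $A^{1/2}y\in L^2_{loc}([0,\infty);L^2)$;
- $y_t+Ay=\mathbb P\nabla\cdot(V-Jv\otimes v)$ in the sense of distributions;
- for almost every $s>0$ and every $t>s$,
$$\|y(t)\|_2^2+2\int_s^t\|A^{1/2}y\|_2^2\le\|y(s)\|_2^2+2\int_s^t\langle Jv\otimes g-V,\nabla y\rangle. \tag{2.2}$$

Such solutions are produced, for data of any size, by Leray's scheme combined with Calderón's splitting [5], [1].

A weak solution of (NS) with $V=0$ is called *suitable* if it is a global weak $L^{3,\infty}$-solution in the sense of [1, Def. 1.1]. This means that it also satisfies the local energy inequality, and (2.2) with $s=0$. Suitable solutions exist for every $u_0\in L^{3,\infty}$ [1, Cor. 1.4].

The rate of convergence is governed by the exponent
$$\sigma=\begin{cases}1/2&\text{for (M) with } m\ne0,\\ 1&\text{for (M) with } m=0,\\ \min\{\ell/2-1,\,1\}&\text{for (H).}\end{cases}$$

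**Theorem 2.1.** *Fix one of the systems (M), (H). There is $\varepsilon>0$ with the following property. Let $u_0\in L^{3,\infty}$, and let*
$$\sup_{t>0}t^{1/4+k/2}\|\nabla^kV(t)\|_2<\infty\quad\text{for }0\le k\le4, \tag{2.3}$$
$$\limsup_{t\to\infty}\big(t^{1/8}\|S(t)u_0\|_4+t^{1/4}\|V(t)\|_2\big)<\varepsilon. \tag{2.4}$$
*Let $u$ be any weak solution of (NS) and $v$ any weak solution of the regularized system, both with data $u_0,V$. Then for every $p\in(3,\infty]$ and all large $t$,*
$$\|u(t)-v(t)\|_{3,\infty}+t^{(1-3/p)/2}\|u(t)-v(t)\|_p\le C\,t^{-\sigma}. \tag{2.5}$$

Condition (2.4) does not restrict $\|u_0\|_{3,\infty}$. For $V=0$ it holds for every $u_0\in L^3$, and more generally whenever $\limsup_{s\to0}s\,|\{|u_0|>s\}|^{1/3}$ is small. Indeed, the part of $u_0$ where $|u_0|>s$ belongs to $L^2$ and does not contribute to (2.4). Thus, for $V=0$, Theorem 2.1 extends Theorems 2.3 and 2.4 of [6] to large data and weak solutions. It also removes the homogeneity assumption and supplies a rate.

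The rate cannot be improved, even for small data. In particular, taking $\ell>4$ gives nothing better than $t^{-1}$.

**Theorem 2.2.** *For each system (M) or (H) there is $a\in L^{3,\infty}$ with the following property. For all small $\alpha>0$, the small solutions with $u_0=\alpha a$ and $V=0$ satisfy, for every $p\in(3,\infty]$,*
$$\liminf_{t\to\infty}t^{\sigma}\|u(t)-v(t)\|_{3,\infty}>0,\qquad \liminf_{t\to\infty}t^{\sigma+(1-3/p)/2}\|u(t)-v(t)\|_p>0 .$$

Without (2.4), even the convergence fails.

**Theorem 2.3.** *Consider (M), or (H) with $\ell\ge5/2$, and let $V=0$. There is $u_0\in C^\infty\cap L^\infty\cap L^{3,\infty}$ with the following property. The solution $v$ of the regularized system and every suitable weak solution $u$ of (NS) with datum $u_0$ satisfy, for every $p\in(3,\infty]$,*
$$\limsup_{t\to\infty}\|u(t)-v(t)\|_{3,\infty}>0,\qquad \limsup_{t\to\infty}t^{(1-3/p)/2}\|u(t)-v(t)\|_p>0 .$$

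The proof of Theorem 2.3 uses the unstable self-similar solution of Hou, Wang and Yang [11], recalled in Theorem 7.1. That result is a computer-assisted preprint, formalized in [8]. Theorems 2.1 and 2.2 do not depend on it.

*Remark 2.1.* Our assumptions admit the self-similar forces $V=t^{-1}V_*(x/\sqrt t)$ with $V_*\in H^4$ small in $L^2$. They do not cover the rougher forces of [6].

Some decay of the force is necessary, and Theorem 2.4 of the arXiv version of [6] does not hold for all the forces allowed there. Take a small divergence-free $W\in C_c^\infty$, $W\neq0$, and put $u_0=W$ and $V=W\otimes W-\nabla W$. Then $u\equiv W$. If the solution of (H) converged to $W$ in $L^{3,\infty}$, we could integrate (H) over $[t,t+1]$ and let $t\to\infty$. This would give $\Lambda^\ell W=0$, which is impossible.

Let us comment on earlier work. We know of no improvement of the comparison in [6].

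Eventual regularity for data that are small only at infinity is known for (NS); see Iftimie, Karch and Lacave [12] and Bradshaw and Tsai [3]. Karch, Pilarczyk and Schonbek [14] proved stability of small solutions under large $L^2$-perturbations. Proposition 4.1 adapts these ideas to (2.1).

Bradshaw and Wang [4] showed that asymptotic stability fails in $L^{3,\infty}$, but they compare solutions of one equation with different data. The use of unstable self-similar solutions goes back to Jia and Šverák [13]. The transfer from high to low frequencies by the quadratic stress, used in Sections 6 and 7, is the mechanism of Bourgain and Pavlović [2]. It also drives the non-uniqueness results [7] and [10].

Non-uniqueness alone does not give Theorem 2.3, because it leaves open that $v$ follows one of the solutions of (NS).

Section 3 contains linear estimates, and Section 4 shows that weak solutions eventually become small. Theorems 2.1, 2.2 and 2.3 are proved in Sections 5, 6 and 7, respectively.

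## 3. Estimates in Marcinkiewicz spaces

The operator $S_\ell(t)=e^{-t\Lambda^\ell}$ is a convolution with a kernel whose $L^1$-norm does not depend on $t$. For (H) we have $E(t)=S_\ell(t)S(t)$. Put
$$Q(t)=S(t)\mathbb P\nabla\cdot,\qquad Q_E(t)=E(t)\mathbb P\nabla\cdot .$$
The kernel of $\nabla^kQ(t)$ obeys the Oseen bound $C(\sqrt t+|x|)^{-4-k}$. Hence, for $1\le r\le q\le\infty$,
$$\|\nabla^kE(t)f\|_q+t^{1/2}\|\nabla^kQ_E(t)f\|_q\le Ct^{-\frac k2-\frac32(\frac1r-\frac1q)}\|f\|_r. \tag{3.1}$$
If $1<r<q$, one may replace $\|f\|_r$ by $\|f\|_{r,\infty}$. If $1<r=q<\infty$, all the norms may be replaced by weak ones.

For (M), Taylor's formula gives, in every Lebesgue or Marcinkiewicz norm,
$$\|Jf-f\|\le C\|\nabla^{2\sigma}f\|. \tag{3.2}$$

From now on,
$$h=S(t)u_0,\qquad g=E(t)u_0,\qquad d=g-h,\qquad D=Jg\otimes g-h\otimes h .$$
For (M) we have $d=0$. For (H) we have $d(t)=-\int_0^tS_\ell(r)\Lambda^\ell h(t)\,dr$, so that for $p\in(3,\infty]$
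$$\|\nabla^kd(t)\|_{3,\infty}+t^{(1-3/p)/2}\|\nabla^kd(t)\|_p\le Ct^{1-\ell/2-k/2}\|u_0\|_{3,\infty}. \tag{3.3}$$
One more step of Taylor's formula gives
$$\|d(t)+t\Lambda^\ell h(t)\|_{3,\infty}\le Ct^{2-\ell}\|u_0\|_{3,\infty}. \tag{3.4}$$

**Lemma 3.1.** *For $0\le k\le2$ and $1\le T\le t/2$,*
$$\Big\|\nabla^k\int_T^tQ(t-s)D(s)\,ds\Big\|_2\le Ct^{1/4-\sigma-k/2}\|u_0\|_{3,\infty}^2 .$$

*Proof.* We may assume $\|u_0\|_{3,\infty}=1$. Let $\sigma'=\sigma$ for (M) and $\sigma'=\ell/2-1$ for (H), so that $\sigma=\min\{\sigma',1\}$. By (3.2), (3.3) and the weak Hölder inequality,
$$\|\nabla^kD(s)\|_{3/2,\infty}\le Cs^{-\sigma'-k/2}.$$
The integral over $[t/2,t]$ is therefore at most $C\int_{t/2}^t(t-s)^{-3/4}t^{-\sigma-k/2}ds$. The integral over $[T,t/2]$ is at most $Ct^{-3/4-k/2}\int_1^{t}s^{-\sigma'}ds$. This proves the lemma unless $\sigma'=1$.

It remains to remove a logarithm on $[T,t/2]$ when $\sigma'=1$, that is, for (M) with $m=0$ and for (H) with $\ell=4$. We expand $Jh-h$ to second order in the first case and use (3.4) in the second. Up to an error $O(s^{-3/2})$ in $L^{3/2,\infty}$, which is integrable in $s$, the entries of $D(s)$ are linear combinations of terms
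$$(\partial_iG)\,h_j=\partial_i(Gh_j)-G\,\partial_ih_j,$$
where $G$ is an entry of $\nabla h(s)$ or of $s\nabla\Delta h(s)$.

Since $\|Gh_j\|_{3/2,\infty}\le Cs^{-1/2}$, the first term contributes at most
$$Ct^{-5/4-k/2}\int_0^ts^{-1/2}ds=Ct^{-3/4-k/2}.$$

For the second term, note that $G(s)=s^{-1/2}\psi_{\sqrt s}*u_0$, where $\psi$ is a Schwartz function of mean zero and $\psi_r=r^{-3}\psi(\cdot/r)$. Thus $(\int_0^\infty|G|^2ds)^{1/2}$ is a Littlewood–Paley square function of $u_0$. It is bounded on $L^r$ for $1<r<\infty$ [18, Ch. I], and so on $L^{3,\infty}$ by interpolation. The same holds for $\partial_ih_j$. By the Schwarz and weak Hölder inequalities,
$$\Big\|\int_0^\infty|G|\,|\partial_ih_j|\,ds\Big\|_{3/2,\infty}\le C.$$
For $s\le t/2$, the kernels of $\nabla^kQ(t-s)$ are dominated by the single function $C(\sqrt t+|x|)^{-4-k}$. Its $L^{6/5}$-norm is $Ct^{-3/4-k/2}$. The Young inequality $L^{6/5}*L^{3/2,\infty}\subset L^2$ completes the proof. $\square$

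## 4. Weak solutions for large times

In this section (2.1) is any of the three systems. Every weak solution satisfies the integral equation
$$y(t)=\int_0^tQ_E(t-s)\,(V-Jv\otimes v)(s)\,ds. \tag{4.1}$$

We shall use weak–strong uniqueness in the following form. Suppose that (2.2) holds for $s=\tau$, and that $\tilde v$ is a mild solution bounded in $L^4$ on $[\tau,\tau']$ with $\tilde v(\tau)=v(\tau)$. Then $v=\tilde v$ on $[\tau,\tau']$.

The proof is Serrin's. The function $\tilde v-g$ solves a linear equation whose right-hand side lies in $L^2_tH^{-1}_x$, so it satisfies (2.2) with equality. The usual combination of the two energy relations gives, for $z=v-\tilde v$,
$$\|z(t)\|_2^2+2\int_\tau^t\|\nabla z\|_2^2\le2\int_\tau^t\langle Jz\otimes\tilde v,\nabla z\rangle\le C\int_\tau^t\|\tilde v\|_4\|z\|_2^{1/4}\|\nabla z\|_2^{7/4}.$$
The Young and Gronwall inequalities then give $z=0$.

**Proposition 4.1.** *Assume (2.3), and (2.4) with $\varepsilon$ small. For every weak solution $v=g+y$ there are $T\ge1$ and $K$ such that, for $t\ge T$ and $0\le k\le4$,*
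$$\|v(t)\|_4\le C_0\varepsilon\,t^{-1/8}, \tag{4.2}$$
$$\int_0^T\|v\|_{3,\infty}^2\,ds\le K,\qquad t^{1/8}\|\nabla^kv(t)\|_4+t^{-1/4}\|\nabla^ky(t)\|_2\le Kt^{-k/2}. \tag{4.3}$$
*The constant $C_0$ depends only on the system.*

*Proof.* For large $t$ we have $\|g\|_4\le C\varepsilon t^{-1/8}$ and $\|g\|_\infty\le C\varepsilon t^{-1/2}$. Hence
$$\|Jv\otimes g-V\|_2\le C\varepsilon\big(t^{-1/4}+t^{-1/2}\|y\|_2\big).$$
Choose a large $s_0$ for which (2.2) holds. Then
$$\|y(t)\|_2^2+\int_{s_0}^t\|\nabla y\|_2^2\le\Gamma(t):=\|y(s_0)\|_2^2+C\varepsilon^2\int_{s_0}^t\big(s^{-1/2}+s^{-1}\|y\|_2^2\big)ds .$$
If $C\varepsilon^2\le1/4$, then $(t^{-1/4}\Gamma)'\le C\varepsilon^2t^{-3/4}$. Therefore $\Gamma(t)\le 5C\varepsilon^2t^{1/2}$ for all large $t$.

For each such $t$ there is $\tau\in(t/2,t)$, admissible in (2.2), with $\|\nabla y(\tau)\|_2\le C\varepsilon t^{-1/4}$. At this time,
$$\|v(\tau)\|_4\le\|g(\tau)\|_4+C\|y(\tau)\|_2^{1/4}\|\nabla y(\tau)\|_2^{3/4}\le C\varepsilon\tau^{-1/8}.$$
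By (3.1), $\|Q_E(s)f\|_4\le Cs^{-7/8}\|f\|_2$. The contraction principle thus gives a mild solution on $[\tau,2\tau]$ which starts from $v(\tau)$ and is bounded in $L^4$ by $C\varepsilon\tau^{-1/8}$. It coincides with $v$, and (4.2) follows.

The bounds for $\nabla^kv$ follow from (4.2) and (2.3) by the classical smoothing estimate for $L^4$ mild solutions (cf. [15]). One repeats the contraction on $[t_0,t]$, where $t_0=(1-\theta)t$ and $\theta$ is small and independent of $t$, in the norm
$$\sum_{k\le4}\sup_s\,(s-t_0)^{k/2}\|\nabla^kv(s)\|_4 .$$
Only (3.1) is needed for this.

Consequently $\|\nabla^k(V-Jv\otimes v)\|_2\le Ct^{-1/4-k/2}$ for large $t$. Duhamel's formula on $[t/2,t]$ and the bound $\|y(t/2)\|_2\le Ct^{1/4}$ give the estimates of $\nabla^ky$. Finally, the integral in (4.3) is finite because $\|y\|_3^2\le C\|y\|_2\|\nabla y\|_2$. $\square$

*Remark 4.1.* Let $V=0$, and let $u_0$ be small in $L^{3,\infty}$ and possibly complex valued. Kato's iteration in the norm $\sup_{t>0}t^{1/8}\|v(t)\|_4$ gives a solution of (4.1) which depends holomorphically on $u_0$. We call it the *small solution*.

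By (3.1) it satisfies $\|y(t)\|_3\le C$ and $\|y(t)\|_2\le Ct^{1/4}$. Hence it obeys (4.2) with $\varepsilon=\|u_0\|_{3,\infty}$, and (4.3), with $T=1$ and with $K$ independent of $u_0$. For real data it is a weak solution.

## 5. The rate of convergence

We write $u=h+w$ for the solution of (NS) and $v=g+y$ for the solution of the regularized system. The difference $u-v$ need not have finite energy, but $\zeta=y-w$ does, and this is the quantity we estimate.

**Proposition 5.1.** *There is an absolute constant $\varepsilon_1>0$ with the following property. Assume (2.3). Let $u$ and $v$ be real or complex solutions of the respective equations (4.1). Suppose that both satisfy (4.3), and that $t^{1/8}(\|u\|_4+\|v\|_4)\le\varepsilon_1$ for $t\ge T$. Then*
$$\|\nabla^k\zeta(t)\|_2\le Ct^{1/4-\sigma-k/2}\qquad\text{for } t\ge T,\ 0\le k\le2 .$$
*The constant depends only on the system, on $K$ and $T$, and on bounds for $\|u_0\|_{3,\infty}$ and for the quantities in (2.3).*

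*Proof.* For $t\le2T$ the estimate follows from (4.3). For $t\ge2T$ we write $\zeta=I_0+I_1-I_2$, where
$$I_0=\int_0^T\big[Q(t-s)(u\otimes u)-Q_E(t-s)(Jv\otimes v)\big]ds,$$
$$I_1=\int_0^t(Q_E-Q)(t-s)f(s)\,ds,\qquad f=V-\mathbf 1_{\{s>T\}}Jv\otimes v,$$
$$I_2=\int_T^tQ(t-s)\,(Jv\otimes v-u\otimes u)\,ds .$$

By (3.1) with $r=3/2$ and by (4.3), $\|\nabla^kI_0\|_2\le Ct^{-3/4-k/2}$. This suffices because $\sigma\le1$.

The term $I_1$ occurs only for (H). Considering $|\xi|\le1$ and $|\xi|\ge1$ separately, we find
$$e^{-\tau|\xi|^2}\big(1-e^{-\tau|\xi|^\ell}\big)\le C|\xi|^{2\sigma}e^{-\tau|\xi|^2/2}.$$
Moreover, $\|\Lambda^jf(s)\|_2\le Cs^{-1/4-j/2}$ for $0\le j\le4$. Plancherel's theorem yields
$$\|\nabla^kI_1\|_2\le C\int_0^{t/2}t^{-\frac12-\sigma-\frac k2}s^{-\frac14}ds+C\int_{t/2}^t(t-s)^{-\frac12}t^{-\frac14-\sigma-\frac k2}ds\le Ct^{\frac14-\sigma-\frac k2}.$$

In $I_2$ we decompose
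$$Jv\otimes v-u\otimes u=D+R+Z,\qquad Z=J\zeta\otimes v+Ju\otimes\zeta,$$
where
$$R=(Jh-h)\otimes w+(Jw-w)\otimes u\ \text{ for (M)},\qquad R=d\otimes y+w\otimes d\ \text{ for (H)}.$$
Lemma 3.1 takes care of $D$. Put
$$\mathcal N_k=\sup_{T\le s\le t}s^{\sigma-1/4+k/2}\|\nabla^k\zeta(s)\|_2,$$
which is finite by (4.3). Each product in $R$ and $Z$ has one factor in $L^4$ and one in $L^2$. By (3.2), (3.3) and (4.3), for $T\le s\le t$,
$$\|\nabla^k(R+Z)(s)\|_{4/3}\le\Big(C+C_1\varepsilon_1\mathcal N_k+C\sum_{j<k}\mathcal N_j\Big)s^{1/8-\sigma-k/2},$$
where $C_1$ is absolute.

We now use $\|\nabla^kQ(\tau)f\|_2\le C\tau^{-7/8-k/2}\|f\|_{4/3}$. The derivatives are placed on the kernel when $s\le t/2$, and on $R+Z$ when $s\ge t/2$. Since
$$\int_0^1(1-s)^{-7/8}s^{1/8-\sigma}ds\le\int_0^1(1-s)^{-7/8}s^{-7/8}ds<\infty,$$
we arrive at
$$\mathcal N_k\le C+C_2\varepsilon_1\mathcal N_k+C\sum_{j<k}\mathcal N_j,$$
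where $C_2$ is absolute. Take $\varepsilon_1=1/(2C_2)$. Then $\mathcal N_0$, $\mathcal N_1$ and $\mathcal N_2$ are successively bounded, independently of $t$. $\square$

*Proof of Theorem 2.1.* If $\varepsilon$ is small, Proposition 4.1 shows that Proposition 5.1 applies. The Gagliardo–Nirenberg inequality then gives
$$\|\zeta(t)\|_p\le Ct^{-(1-3/p)/2-\sigma}\qquad\text{for }2\le p\le\infty.$$
Since $v-u=d+\zeta$, estimate (3.3) completes the proof. $\square$

*Remark 5.1.* For (M) we have $d=0$, so $\|u(t)-v(t)\|_2\le Ct^{1/4-\sigma}$. The two solutions thus approach each other in the energy norm, although each of them may have infinite energy.

## 6. Optimality of the rate

If $v$ solves (2.1) with $V=0$, then $v_\lambda(x,t)=\lambda v(\lambda x,\lambda^2t)$ solves the same system with
$$A_\lambda=-\Delta+\lambda^{2-\ell}\Lambda^\ell\ \text{ for (H)},\qquad J_\lambda f=\lambda^3\omega(\lambda\,\cdot)*f\ \text{ for (M)}.$$
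We call this the *$\lambda$-system* and put $E_\lambda(t)=e^{-tA_\lambda}$. The value $\lambda=\infty$ stands for (NS).

*Proof of Theorem 2.2.* Let $\phi$ be a divergence-free Schwartz field. For the small solutions with datum $\alpha a$, put
$$\Phi_\lambda(\alpha)=\lambda^{2\sigma}\langle v_\lambda(1)-u_\lambda(1),\phi\rangle .$$
By Remark 4.1, Proposition 5.1 and (3.3), these functions are holomorphic in a fixed disc $|\alpha|<\alpha_0$ and bounded there uniformly in $\lambda\ge1$. Cauchy's estimates give
$$\Phi_\lambda(\alpha)=c_1(\lambda)\alpha+c_2(\lambda)\alpha^2+O(\alpha^3),$$
with coefficients and remainder bounded uniformly in $\lambda$. If $g,h,d$ correspond to the datum $a$, the first two Picard iterates give
$$c_1=\lambda^{2\sigma}\langle d_\lambda(1),\phi\rangle,$$
$$c_2=\lambda^{2\sigma}\int_0^1\Big[\langle J_\lambda g_\lambda\otimes g_\lambda,\nabla E_\lambda(1-s)\phi\rangle-\langle h_\lambda\otimes h_\lambda,\nabla S(1-s)\phi\rangle\Big]ds .$$

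It suffices to choose $a$ and $\phi$ so that, as $\lambda\to\infty$, either $c_1$ has a nonzero limit, or $c_1\to0$ and $c_2$ has a nonzero limit. Then $\liminf|\Phi_\lambda(\alpha)|>0$ for small $\alpha>0$, and the theorem follows from Hölder's inequality with $t=\lambda^2$.

*Case 1: (H) with $\ell\le4$.* Let $a=e\times x/|x|^2$, where $e$ is a unit vector. Then $h_\lambda=h$ and $c_1\to-\langle\Lambda^\ell S(1)a,\phi\rangle$. This limit is nonzero for some $\phi$.

*Case 2: (M) with $m\ne0$.* Take the same $a$, with $e=m/|m|$. Then $c_1=0$. We have $\lambda(J_\lambda h-h)\to-m\cdot\nabla h$, with the bound $Cs^{-1/2}$ in $L^{3,\infty}$. Hence $c_2\to\langle Y(1),\phi\rangle$, where
$$Y(t)=\int_0^tQ(t-s)\big((m\cdot\nabla h)\otimes h\big)ds .$$
Suppose that $Y(1)=0$. By scaling, $Y\equiv0$, so $((m\cdot\nabla h)\cdot\nabla)h$ is curl free. In cylindrical coordinates about $e$ we have $h=f(r,z,t)e_\theta$, and this vector field equals $-|m|r^{-1}f\,\partial_zf\,e_r$. Thus $\partial_z^2(f^2)=0$. Since $f\to0$ as $|z|\to\infty$, we get $f=0$, a contradiction. So $\langle Y(1),\phi\rangle\ne0$ for some $\phi$.

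*Case 3: (M) with $m=0$, or (H) with $\ell>4$.* Here $\sigma=1$. Let $\chi=\psi*|x|^{-1}$, where $\psi$ is a real radial Schwartz function of integral one with $\hat\psi$ supported in $\{|\xi|\le1/4\}$. Then $|\chi|\le C(1+|x|)^{-1}$, $|x|\chi(x)\to1$ at infinity, and $\nabla\chi\in L^2$. Put
$$a=-\nabla\times(\chi\sin x_1\,e_3),$$
so that $a-\chi\cos x_1\,e_2\in L^2$. The spectrum of $a$ lies within distance $1/4$ of $\pm e_1$. Therefore
$$\|g(s)\|_{3,\infty}+\|h(s)\|_{3,\infty}\le Ce^{-cs},$$
and $c_1\to0$.

We have $|\xi|\hat\chi\in L^2$. Hence a Fourier multiplier that is smooth near $\pm e_1$ acts on $\chi e^{\pm ix_1}$, modulo $L^2$, as multiplication by its value at $\pm e_1$. The rescaling $f\mapsto\lambda f(\lambda\,\cdot)$ sends an $L^2$ function to zero in $L^2$, and it sends $\chi$ to $|x|^{-1}$ in $L^2_{loc}$. Averaging the oscillations, we obtain for each fixed $s$
$$\lambda^2(Jg\otimes g)(\lambda x,s)\rightharpoonup\tfrac12\gamma e^{-2\kappa s}|x|^{-2}e_2\otimes e_2\qquad\text{weakly-}*\text{ in }L^{3/2,\infty}.$$
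Here $(\gamma,\kappa)=(1,2)$ for (H), and $(\gamma,\kappa)=(\int\omega\cos x_1\,dx,\,1)$ for (M). The same limit holds for $h\otimes h$ with $\gamma=\kappa=1$.

Now replace $s$ by $s/\lambda^2$ in $c_2$. The test fields converge to $\nabla S(1)\phi$ in $L^2\cap L^\infty$, and dominated convergence gives
$$c_2\to\frac14\Big(\frac\gamma\kappa-1\Big)\int|x|^{-2}\,\partial_2(S(1)\phi)_2\,dx .$$
For both systems $\gamma/\kappa<1$. The integral is nonzero for some $\phi$, because $e_2\,\partial_2|x|^{-2}$ is not a gradient. $\square$

## 7. Large solutions which remember the regularization

In this section $V=0$, and the regularized system is (M), or (H) with $\ell\ge5/2$. We rely on the following result.

**Theorem 7.1** ([11, Th. 2]; see also [8]). *There are a smooth divergence-free field $U$ with $|U(x)|\le C(1+|x|)^{-1}$, a number $\mu>0$, and a nonzero divergence-free $\varphi\in H^1$ such that*
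$$\tfrac12U+\tfrac12x\cdot\nabla U+\Delta U-\mathbb P(U\cdot\nabla U)=0,$$
$$\tfrac12\varphi+\tfrac12x\cdot\nabla\varphi+\Delta\varphi-\mathbb P(U\cdot\nabla\varphi+\varphi\cdot\nabla U)=\mu\varphi .$$

Thus $\bar u(x,t)=(1+t)^{-1/2}U(x/\sqrt{1+t})$ solves (NS). By parabolic regularity, all derivatives of $U$ are bounded.

We shall add to $U$ a small, rapidly oscillating wave. Under (NS), its quadratic stress pushes the solution in an unstable direction. Under the regularized flow the push is much weaker, so the two solutions separate. We then combine infinitely many such configurations in a single datum.

### 7.1. The renormalized flow

Let $v$ be the bounded mild solution of the $\lambda$-system with datum $b$. If it exists on $[0,3]$, put
$$\mathcal T_\lambda b=2v(2\,\cdot,3).$$
Then $\mathcal T_\infty U=U$ and
$$\mathcal T_{2^{n-1}\lambda}\circ\dots\circ\mathcal T_\lambda\,b=2^nv(2^n\cdot,\,4^n-1). \tag{7.1}$$
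For $f\in L^2_\sigma$ put $\mathcal Mf=2z(2\,\cdot,3)$, where
$$z_t-\Delta z+\mathbb P\nabla\cdot(\bar u\otimes z+z\otimes\bar u)=0,\qquad z(0)=f. \tag{7.2}$$
The function $(1+t)^{\mu-1/2}\varphi(x/\sqrt{1+t})$ solves (7.2), so $\mathcal M\varphi=4^\mu\varphi$.

As in [13], $\mathcal M$ is a compact perturbation of the operator $f\mapsto2(S(3)f)(2\,\cdot)$, whose norm is at most $2^{-1/2}$. Indeed, if $f_j\rightharpoonup0$, then $z_j(s)\rightharpoonup0$ in $H^1$ for each $s>0$. Hence $\bar u\otimes z_j(s)\to0$ in $L^2$, and the Duhamel term tends to zero by dominated convergence.

The spectral radius $\rho\ge4^\mu>1$ of $\mathcal M$ is therefore attained at finitely many isolated eigenvalues of finite multiplicity. This gives an invariant splitting
$$L^2_\sigma=X_+\oplus X_-,\qquad f=f_++f_-,\qquad 0<\dim X_+<\infty .$$
All eigenvalues on $X_+$ have modulus $\rho$, and the spectral radius on $X_-$ is smaller than $\rho$.

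**Lemma 7.1.** *For every $\eta>0$ there are $\delta>0$ and $\lambda_0$ with the following property. Let $\lambda\in[\lambda_0,\infty]$, let $b,b'$ be within $\delta$ of $U$ in $L^\infty$, and let $f=b-b'\in L^2$. Then $\mathcal T_\lambda b$ and $\mathcal T_\lambda b'$ are defined, and $f'=\mathcal T_\lambda b-\mathcal T_\lambda b'$ satisfies*
$$\|f'-\mathcal Mf\|_2\le\eta\|f\|_2,\qquad\|f'\|_\infty\le C\|f\|_2 .$$
*Moreover $\|\mathcal T_\lambda b\|_{C^{1/2}}\le C$. The constant $C$ does not depend on $\lambda$, $b$ or $b'$.*

*Proof.* Let $Q_\lambda(t)=E_\lambda(t)\mathbb P\nabla\cdot$. The estimates (3.1) hold uniformly in $\lambda$. For each $t>0$, the kernels of $E_\lambda(t)$ and $Q_\lambda(t)$ converge in $L^1$ to those of $S(t)$ and $Q(t)$. Below, $o(1)$ refers to $\lambda\to\infty$.

Since $\bar u$ has bounded derivatives, it solves the integral form of the $\lambda$-system on $[0,3]$ up to an error $o(1)$ in $L^\infty$. We use the Gronwall inequality with kernel $(t-s)^{-1/2}$ [9, Lemma 7.1.1] and a continuation argument. They show that the solutions $v,v'$ with data $b,b'$ exist on $[0,3]$, and that $v$, $v'$, $J_\lambda v$, $J_\lambda v'$ are within $C\delta+o(1)$ of $\bar u$ in $L^\infty$. The Hölder bound follows from $\|Q_\lambda(t)\|_{L^\infty\to C^{1/2}}\le Ct^{-3/4}$ for $t\le3$.

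The difference $\tilde z=v-v'$ solves the linear equation
$$\tilde z(t)=E_\lambda(t)f-\int_0^tQ_\lambda(t-s)\big(J_\lambda\tilde z\otimes v+J_\lambda v'\otimes\tilde z\big)ds,$$
whose coefficients are bounded. Hence $\|\tilde z(t)\|_2+t^{3/4}\|\tilde z(t)\|_\infty\le C\|f\|_2$.

The solution $z$ of (7.2) satisfies
$$\|J_\lambda z-z\|_2\le C\lambda^{-1}\|\nabla z\|_2\le C\lambda^{-1}s^{-1/2}\|f\|_2.$$
Subtracting the two integral equations, we get
$$\|(\tilde z-z)(t)\|_2\le\big(\nu_\lambda(t)+C\delta+o(1)\big)\|f\|_2+C\int_0^t(t-s)^{-1/2}\|(\tilde z-z)(s)\|_2\,ds .$$
Here $\nu_\lambda(t)=\|E_\lambda(t)-S(t)\|_{L^2\to L^2}$ is bounded and tends to zero for each $t>0$. Gronwall's inequality and dominated convergence give $\|(\tilde z-z)(3)\|_2\le(C\delta+o(1))\|f\|_2$. $\square$

### 7.2. An oscillating perturbation

**Lemma 7.2.** *There are divergence-free fields $\theta_N\in C_c^\infty$, uniformly bounded and supported in a fixed ball, with the following property. Put $b_N=U+N^{-3}\theta_N$. Then, for large $N$,*
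$$\|(\mathcal T_\infty b_N-U)_+\|_2\ge cN^{-8},\qquad\|\mathcal T_\infty b_N-U\|_2\le CN^{-8}. \tag{7.3}$$
*For every sufficiently large finite $\lambda$ and all large $N$,*
$$\|\mathcal T_\lambda b_N-\mathcal T_\lambda U\|_2\le C_\lambda N^{-17/2}. \tag{7.4}$$

*Proof.* Let $\chi\in C_c^\infty$, and let $e,\xi_0$ be orthogonal unit vectors. They will be chosen at the end. Put
$$\theta_N=N^{-1}\nabla\times\big(\chi\sin(N\xi_0\cdot x)\,e\times\xi_0\big)=\chi\cos(N\xi_0\cdot x)\,e+O(N^{-1}).$$
Then $\|\theta_N\|_{H^{-s}}\le C_sN^{-s}$ for all $s\ge0$.

Fix a large $\lambda\le\infty$. Constants in this proof may depend on it. The solution $v^0$ of the $\lambda$-system with datum $U$ has bounded spatial derivatives of all orders on $[0,3]$. Consider the linear equation
$$z_t+A_\lambda z+\mathbb P\nabla\cdot(J_\lambda v^0\otimes z+J_\lambda z\otimes v^0)=\mathbb P\nabla\cdot f. \tag{7.5}$$
Multiplication by $v^0$ and by $J_\lambda v^0$ is bounded on every $H^s$. The energy method on $[0,3]$ therefore gives, for all real $s$,
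$$\|z\|_{L^\infty H^s}+\|z\|_{L^2H^{s+\nu}}\le C\big(\|z(0)\|_{H^s}+\|f\|_{L^2H^s}\big). \tag{7.6}$$
Here $\nu=\ell/2$ for (H) with $\lambda<\infty$, and $\nu=1$ otherwise. By iteration, solutions with $f=0$ gain any number of derivatives in unit time. The same statements hold for the adjoint equation.

Let $z_1$ solve (7.5) with $f=0$ and $z_1(0)=\theta_N$. Let $z_2$ solve it with $f=-J_\lambda z_1\otimes z_1$ and $z_2(0)=0$. The fields $\theta_N$ are bounded in $L^2\cap L^\infty$. Picard iteration in that space shows that the solution with datum $b_N$ equals
$$v^0+N^{-3}z_1+N^{-6}z_2+O(N^{-9})\qquad\text{in }L^\infty(0,3;L^2\cap L^\infty).$$
By (7.6) and smoothing,
$$\|z_1\|_{L^2L^2}\le CN^{-\nu},\qquad\|z_1\|_{L^2H^{-1}}\le CN^{-1-\nu},\qquad\sup_{1\le t\le3}\|z_1(t)\|_{H^2}=O(N^{-\infty}),$$
where the last symbol means decay faster than any power of $N$.

Given $\psi_*\in L^2_\sigma$, let $\psi(t)$ solve the adjoint equation backward from $t=3$. Its final value is defined by $\langle f,\psi(3)\rangle=\langle2f(2\,\cdot),\psi_*\rangle$ for all $f\in L^2_\sigma$. On $[0,1]$ the field $\psi$ is continuous in every $H^s$, and $\|\nabla\psi\|_\infty\le C\|\psi_*\|_2$. By duality,
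$$\langle2z_2(2\,\cdot,3),\psi_*\rangle=\int_0^1\langle J_\lambda z_1\otimes z_1,\nabla\psi\rangle\,dt+O(N^{-\infty})\|\psi_*\|_2. \tag{7.7}$$
Therefore
$$\|z_2(3)\|_2\le C\|J_\lambda z_1\|_{L^2L^2}\|z_1\|_{L^2L^2}+O(N^{-\infty}).$$
The right-hand side is $O(N^{-2})$ for (NS) and $O(N^{-\ell})$ for (H). For (M) it is $O(N^{-3})$, because $\|J_\lambda z_1\|_2\le C\|z_1\|_{H^{-1}}$. Since $\ell\ge5/2$, this proves (7.4) and the upper bound in (7.3).

For the lower bound, take $\lambda=\infty$ and choose $\psi_*\ne0$ orthogonal to $X_-$. Then $\psi(0)=\mathcal M^*\psi_*$, and this is nonzero because $\mathcal MX_+=X_+$. A nonzero $L^2$ field is not a rigid motion, so the symmetric part of $\nabla\psi(0)$ does not vanish identically. We choose $e$ and $\chi$ so that
$$c_*=\langle\chi^2e\otimes e,\nabla\psi(0)\rangle\ne0,$$
and we take any unit vector $\xi_0$ orthogonal to $e$.

The difference $z_1-S(t)\theta_N$ solves (7.5) with zero datum and with $\|f\|_{L^2H^{-1}}\le CN^{-2}$. By (7.6) it is $O(N^{-2})$ in $L^2L^2$. We may thus replace $z_1$ by $S(t)\theta_N$ in (7.7), with an error $O(N^{-3})$.

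Put $t=s/N^2$. For each $s$,
$$S(s/N^2)\theta_N-e^{-s}\chi\cos(N\xi_0\cdot x)\,e\to0\quad\text{in }L^2.$$
Also $\|S(s/N^2)\theta_N\|_2\le C(1+s)^{-1}$ for $s\le N^2$. By dominated convergence, $N^2$ times the quantity (7.7) tends to $c_*/4$. Hence $|\langle\mathcal T_\infty b_N-U,\psi_*\rangle|\ge cN^{-8}$. As $\psi_*$ is orthogonal to $X_-$, the lower bound in (7.3) follows. $\square$

**Proposition 7.1.** *There are $c_0,K_0,\lambda_0>0$ such that for every finite $\lambda\ge\lambda_0$ one can find a smooth datum $b^\lambda$, a length $L\ge\lambda$, a time $t_\lambda\in[L^2/2,L^2]$ and a field $\phi_\lambda\in C_c^\infty$ with the following properties.*

1. *$|b^\lambda(x)|\le K_0(\lambda+|x|)^{-1}$.*
2. *$|\phi_\lambda|\le1$, and $\phi_\lambda$ is supported in a ball of radius $L$.*
3. *Both (NS) and the regularized system (2.1) have bounded mild solutions $u,v$ on $[0,t_\lambda]$ with datum $b^\lambda$, and $\langle u(t_\lambda)-v(t_\lambda),\phi_\lambda\rangle\ge2c_0L^2$.*

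*Proof.* We use an invariant cone, as is usual in proofs of nonlinear instability (cf. [9, Ch. 5]).

Fix $\beta\in(0,1/40]$ so that the spectral radius of $\mathcal M$ on $X_-$ is less than $\rho^{1-\beta}$. Choose norms $\|\cdot\|_*$ on $X_\pm$, equivalent to the $L^2$-norm, with two properties. On $X_+$, the operator $\mathcal M$ multiplies the norm by a factor between $\rho^{1-\beta/2}$ and $\rho^{1+\beta/2}$. On $X_-$, it has norm less than $\rho^{1-\beta}$. Put
$$\|f\|_*=\max\{\|f_+\|_*,\|f_-\|_*\},\qquad\mathcal C=\{f:\|f_-\|_*\le\|f_+\|_*\}.$$
We multiply the norm on $X_-$ by a small constant. By (7.3), we may then assume that $\mathcal T_\infty b_N-U\in\mathcal C$ for all large $N$.

Apply Lemma 7.1 with a small $\eta$. This fixes $\delta$ and $\lambda_0$, and we enlarge $\lambda_0$ so that (7.4) holds for $\lambda\ge\lambda_0$. In the notation of that lemma,
$$\|f'\|_*\le\rho^{1+\beta}\|f\|_*, \tag{7.8}$$
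$$f\in\mathcal C\ \Longrightarrow\ f'\in\mathcal C\ \text{ and }\ \|f'\|_*\ge\rho^{1-\beta}\|f\|_*. \tag{7.9}$$
The projection onto $X_+$ has finite rank. Approximating its coordinate functionals in $L^2$ by test fields gives $\|f_+\|_*\le\frac12\|f\|_*+C\|f\|_\infty$. Hence
$$\|f\|_*\le C\|f\|_\infty\qquad\text{for }f\in\mathcal C. \tag{7.10}$$

Fix $\lambda\ge\lambda_0$. For a datum $b$, let $v_n$ be the iterates (7.1), and let $u_n=\mathcal T_\infty^nb$. We claim that for some $b\in\{U\}\cup\{b_N\}$ and some $n\ge1$,
$$\|u_n-v_n\|_\infty\ge\delta/4, \tag{7.11}$$
while all earlier iterates are within $\delta$ of $U$ in $L^\infty$.

Let $v_n^0$ be the iterates (7.1) of $U$. If $\|v_n^0-U\|_\infty>\delta/4$ for some $n$, we take $b=U$ and the first such $n$. Assume then that $\|v_n^0-U\|_\infty\le\delta/4$ for all $n$, and take $b=b_N$ with $N$ large.

As long as $\|u_j-U\|_\infty\le\delta$, the implication (7.9) shows that $u_j-U$ remains in $\mathcal C$ and that its norm grows by a factor of at least $\rho^{1-\beta}$ at each step. By (7.3) and (7.10) there is a first index $n$ with $\|u_n-U\|_\infty>\delta$, and
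$$\rho^n\le CN^{8/(1-\beta)}.$$

Next we follow the regularized flow. Lemma 7.1 gives $\|v_1-v_1^0\|_\infty\le CN^{-3}$. Let $1\le j<n$, and suppose that $v_1,\dots,v_j$ are within $\delta$ of $U$. By (7.4), (7.8) and Lemma 7.1,
$$\|v_{j+1}-v_{j+1}^0\|_\infty\le C\|v_j-v_j^0\|_*\le C_\lambda\,\rho^{(1+\beta)n}N^{-17/2}\le C_\lambda N^{8\frac{1+\beta}{1-\beta}-\frac{17}2}.$$
The exponent is negative because $\beta\le1/40$. For large $N$, induction gives $\|v_j-U\|_\infty\le\delta/2$ for all $j\le n$. This proves (7.11).

By Lemma 7.1, $u_n-v_n$ is bounded in $C^{1/2}$ independently of $\lambda$. So on some ball of fixed radius, one of its components has constant sign and modulus at least $\delta/10$. Now put
$$b^\lambda=\lambda^{-1}b(\cdot/\lambda),\qquad L=2^n\lambda,\qquad t_\lambda=\lambda^2(4^n-1).$$
The solutions with datum $b^\lambda$ satisfy $(u-v)(x,t_\lambda)=L^{-1}(u_n-v_n)(x/L)$. A bump function on the dilated ball provides $\phi_\lambda$. $\square$

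### 7.3. Superposition of scales

We need the stability theorem of Barker, Seregin and Šverák [1, Th. 1.3]. It states that if $u_0^j\to u_0$ weakly-$*$ in $L^{3,\infty}$, then any corresponding suitable weak solutions of (NS) have a subsequence converging, in the sense of distributions, to a suitable weak solution with datum $u_0$.

**Lemma 7.3.** *Let $b\in L^{3,\infty}\cap L^\infty$. Suppose that (NS) and the regularized system have bounded mild solutions $u^b,v^b$ on $[0,t_*]$ with datum $b$. Given $K,\eta>0$ and $\phi\in C_c^\infty$, there is $R$ with the following property. If*
$$\|u_0\|_{3,\infty}+\|u_0\|_\infty\le K\qquad\text{and}\qquad u_0=b\ \text{ on }B(0,R),$$
*then every suitable weak solution $u$ of (NS) and every weak solution $v$ of the regularized system with datum $u_0$ satisfy*
$$|\langle(u-u^b)(t_*),\phi\rangle|+|\langle(v-v^b)(t_*),\phi\rangle|\le\eta .$$

*Proof.* We first record a fact about the regularized systems with $u_0\in L^4\cap L^\infty$. Suppose that $y$ lies in the energy class and solves the equation. Then $y_t$ is square integrable in time with values in the dual of $D(A^{1/2})$. For (M) this is clear. For (H) it follows from
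$$\|y\otimes y\|_{H^{-1/4}}\le C\|y\|_2\|y\|_{H^{5/4}}$$
and $\ell\ge5/2$. Hence (2.2) holds with equality for every $s\ge0$.

If the lemma were false, it would fail along a sequence of data $u_0^j$ equal to $b$ on $B(0,j)$. These data converge to $b$ weakly-$*$ in $L^{3,\infty}$. Their linear evolutions are bounded in $L^4\cap L^\infty$ and converge locally uniformly for $t>0$.

By (2.2) with $s=0$, the remainders $w^j$ and $y^j$ are bounded in their energy classes. Their time derivatives are bounded in $L^2(0,t_*;H^{-s})$ for large $s$. Along a subsequence they converge strongly in $L^2_{loc}$ in space and time, and weakly in $L^2$ at every time.

The limit of $u^j$ is a suitable weak solution with datum $b$, by [1]. The limit of $v^j$ solves the regularized system, so it satisfies (2.2) with $s=0$ by the first paragraph. The solutions $u^b$ and $v^b$ are bounded in $L^4$ by Gronwall's inequality. Weak–strong uniqueness identifies the two limits with $u^b$ and $v^b$, a contradiction. $\square$

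*Proof of Theorem 2.3.* The field
$$\Psi^\lambda(x)=\int_0^1b^\lambda(sx)\times sx\,ds$$
satisfies $\nabla\times\Psi^\lambda=b^\lambda$ and $|\Psi^\lambda|\le K_0$. Fix $\chi_0\in C_c^\infty(B(0,2))$ equal to one on $B(0,1)$. For $R\ge\lambda$ put
$$b^{\lambda,R}=\nabla\times\big(\chi_0(\cdot/R)\Psi^\lambda\big).$$
This field is divergence free, equals $b^\lambda$ on $B(0,R)$, and is supported in $B(0,2R)$. It is bounded by $K_1(\lambda+|x|)^{-1}$, with $K_1$ independent of $\lambda$ and $R$.

Consider sequences with $\lambda_1\ge\max\{\lambda_0,1\}$, $R_k\ge\lambda_k$ and $\lambda_{k+1}=2R_k$. Choose points $x_k$ so that the balls $B(x_k,2R_k)$ are disjoint, and put
$$u_0=\sum_{k\ge1}b^{\lambda_k,R_k}(\cdot-x_k).$$
The sum is locally finite, so $u_0$ is smooth, and $|u_0|\le K_1$.

Given $s>0$, only the indices with $\lambda_k<K_1/s$ contribute to the set $\{|u_0|>s\}$. If $k_*$ is the largest of them, then
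$$|\{|u_0|>s\}|\le C\sum_{k<k_*}\lambda_{k+1}^3+C(K_1/s)^3\le C(K_1/s)^3 .$$
Thus $\|u_0\|_{3,\infty}+\|u_0\|_\infty\le K$, and $K$ does not depend on the choice of the sequences.

We may therefore choose the radii inductively. Given $\lambda_k$, let $L_k$, $t_k$ and $\phi_k$ be supplied by Proposition 7.1. Let $R_k\ge\lambda_k$ be given by Lemma 7.3 with
$$b=b^{\lambda_k},\qquad t_*=t_k,\qquad\phi=\phi_k,\qquad\eta=c_0L_k^2.$$
Both systems are translation invariant. Hence, for every suitable weak solution $u$ with datum $u_0$ and for every $k$,
$$\langle u(t_k)-v(t_k),\phi_k(\cdot-x_k)\rangle\ge c_0L_k^2 .$$
The left-hand side is at most $CL_k^2\|u(t_k)-v(t_k)\|_{3,\infty}$. It is also at most $CL_k^{3-3/p}\|u(t_k)-v(t_k)\|_p$. Since $L_k^2/2\le t_k\le L_k^2$ and $L_k\to\infty$, the theorem follows. $\square$
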